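\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\Nlo}{N_{\rm lo}}
\newcommand{\Nhi}{N_{\rm hi}}
\newcommand{\xt}{x_{\rm tag}}
\newcommand{\xp}{x_{\rm probe}}
\newcommand{\nn}{\nonumber}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Missing energy look-alikes without a production model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Missing energy look-alikes are usually discriminated by comparing simulations of particular models. We construct a ratio $r$ of two inclusive counts that tests a whole class of models at once. For parton-level decays of squarks and gluinos we prove that $r\le 1/2$, whatever the production mechanism and parton distributions. For equal-mass scalars with direct two-body decays $r$ is exactly $1/2$, and for parents of spin $j$ the underlying distribution is a polynomial of degree at most $2j$. No mass needs to be measured. Heavy quark partners of the kind found in little Higgs models violate the inequality above a calculable threshold, and we bound the violation from below at leading order for all parton distributions. For direct decays the test is binomial: 75 of 100 counted events in the upper bin exclude the whole class at $5\sigma$.
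\end{abstract}

\maketitle

\section{Introduction}

\subsection{One question for many models}

An excess of events with jets and missing transverse energy ($\met$) would have many explanations. Hubisz, Lykken, Pierini and Spiropulu \cite{HLPS} proposed to sort these look-alikes with ratios of inclusive counts, in which the leading uncertainties largely cancel. In a simulation of 100 pb$^{-1}$ they separated a little Higgs model from two supersymmetric (SUSY) look-alikes, at 4.9$\sigma$ and 6.7$\sigma$.

Each such comparison removes one model. The predicted ratios depend on the spectrum, the matrix elements and the parton distribution functions (pdfs), and they were assigned a residual systematic error of 5\%. Whether some other SUSY model could be tuned to fit the same data was left open. To settle questions of this kind we need a ratio whose allowed range is known for all the models in a class.

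\subsection{Spin and missing energy}

Hallenbeck {\it et al.} \cite{Hallenbeck} replaced the single rival model by a scan. For quark partners decaying directly to a jet and an invisible particle, they excluded a grid of 125 little Higgs models at 3$\sigma$ with 2 fb$^{-1}$ of simulated SUSY data, provided the simulation can be trusted. Total rates \cite{Kane} and laboratory distributions \cite{Barr,Chen,Nojiri,Melia,Antler} also carry spin information, and can be combined by machine learning \cite{Khosa,Arganda}. These methods need a model of the production. Methods based on reconstruction \cite{Cheng,Christensen} need the masses.

In a long cascade, the invariant mass of two visible particles probes the spin of the state exchanged between them, through the degree of a polynomial \cite{Wang,Burns}. The shortest chain, with one visible particle per parent, offers no such invariant mass. We know of no earlier spin test for this chain that is independent of both the masses and the production.

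The work closest to ours is by Matchev and Park \cite{MP} and Konar {\it et al.} \cite{Konar}. They project the visible momenta on the transverse axis perpendicular to the recoil. When the two projections have the same sign, the resulting mass variable has a universal shape for phase space decays, with a scale set by the masses. Events with opposite signs fall in a ``zero bin''. We borrow their axis and show that the zero bin contains a spin test with no scale at all. We also use the rectangular spectrum of a boosted isotropic decay, which underlies the energy peak method \cite{Agashe}, and the elementary half of Khinchine's theorem that unimodal distributions are mixtures of rectangles \cite{Khinchine}.

\subsection{Is it SUSY?}

We take pairs of particles on opposite sides of the axis, call the one with the larger projection the tag, and histogram the ratio $\rho$ of the smaller projection to the larger. We find that
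\begin{itemize}
\item for squarks and gluinos the histogram cannot rise;
\item for equal-mass parents of spin $j$ with direct two-body decays it is a polynomial of degree at most $2j$, so for scalars it is flat;
\item for spin 1/2 quark partners with a parity violating decay and a sufficiently hard tag, it does rise.
\end{itemize}
Thus one ratio of counts does the work of infinitely many pairwise comparisons, with no pdf or scale uncertainty on the hypothesis being rejected.

Our improvement on \cite{HLPS,Hallenbeck} is in the set of models excluded and in the exactness of the prediction. It is not a reduction in luminosity. All our results are analytic and at parton level, and we expect the test to need much more than 100 pb$^{-1}$.

\subsection{Outline}

Section \ref{sec:path} defines the events and the ratio, and section \ref{sec:space} the classes of models. In section \ref{sec:exact} we derive the exact predictions and show which cuts preserve them. Section \ref{sec:test} describes the statistical test and its systematics. Section \ref{sec:results} gives the results for heavy quark partners, using formulae derived in the Appendix. Section \ref{sec:outlook} discusses what is needed for use with data.

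\section{Analysis path}\label{sec:path}

\subsection{Events}

A signal event contains two parent particles and an upstream system, for example initial state radiation, with transverse momentum $\vec J_T$. We use the narrow width approximation, in which production and decay factorize. The production is otherwise arbitrary: the parents can have any momentum distribution, and at each momentum any joint spin density matrix.

The particles that we count are massless decay products, such as light quarks or light charged leptons. The list of counted species must not distinguish particles from antiparticles. Upstream particles mistaken for decay products are a background, treated in section \ref{sec:test}. We call a decay \textit{direct} if it gives exactly one visible particle, with all the other products invisible.

Let $\hat n$ be a transverse unit vector, chosen independently of the decays, and for each particle define
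\begin{equation}
x=\vec p\cdot\hat n\,.
\end{equation}
The natural choice is $\hat n\perp\vec J_T$, with a random direction if there is no recoil. More generally we allow $|\vec J_T\cdot\hat n|\le\delta$.

\subsection{Inclusive counts and their ratio}

Fix a threshold $t$. A \textit{pair} consists of two counted particles, the tag and the probe, with projections of opposite sign and
\begin{equation}
|\xt|>t\,,\qquad \rho\equiv\frac{|\xp|}{|\xt|}<1\,.
\end{equation}
We take two disjoint bins in $0<\rho<1$, of equal width and centered at $(1-d)/2$ and $(1+d)/2$. Their outer edges are $\rho_-$ and $\rho_+$. With $\Nlo$ and $\Nhi$ the expected numbers of pairs in the lower and upper bin, we define
\begin{equation}\label{eq:r}
r=\frac{\Nhi}{\Nhi+\Nlo}\,,\qquad A=2r-1\,.
\end{equation}
In numerical examples the bins are $[0.1,0.3]$ and $[0.7,0.9]$, so $d=0.6$.

\subsection{Hemispheres}

We need the tag and the probe to come from different parents. For direct decays this is automatic. For cascades it can be guaranteed without a hemisphere algorithm.

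Two massless particles with opposite projections have energies satisfying $E_1E_2\ge|x_1x_2|+\vec p_{1\perp}\cdot\vec p_{2\perp}$, by the Cauchy--Schwarz inequality, where $\perp$ denotes the components orthogonal to $\hat n$. Their invariant mass therefore obeys
\begin{equation}
m_{12}^2\ge4|x_1x_2|\,.
\end{equation}
A pair in either bin has $|x_1x_2|>\rho_-t^2$. If no parent is heavier than $M_{\max}$ and
\begin{equation}\label{eq:hemi}
4\rho_-t^2\ge M_{\max}^2\,,
\end{equation}
the pair cannot come from a single parent. For our bins $t\ge1.6\,M_{\max}$ suffices. We assume (\ref{eq:hemi}) whenever the decays are not direct.

\section{Dividing the theory space}\label{sec:space}

\subsection{SUSY}

Call a parent \textit{isotropic} if, in its rest frame, the inclusive distribution of counted particles is independent of direction and of the parent's spin state. Its dependence on energy is arbitrary.

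Every scalar is isotropic, by rotational invariance. This holds for any cascade, including those through polarized charginos, tops and $W$'s.

A gluino or neutralino is also isotropic if its decays conserve CP. This is a known property of Majorana fermions \cite{MPF,BGK}, and the argument is short. For a spin 1/2 parent, rotational invariance restricts the inclusive distribution of species $i$, as an operator on the parent's spin, to
\begin{equation}
f_i(E)+g_i(E)\,\vec\sigma\cdot\hat p\,.
\end{equation}
CP maps a Majorana parent to itself, preserves $\vec\sigma$, reverses $\hat p$ and exchanges $i$ with $\bar\imath$. Hence $g_{\bar\imath}=-g_i$, and the spin term cancels in the sum over counted species.

The isotropic class thus contains all strong production of superpartner pairs in SUSY with conserved $R$ parity and Majorana gluinos with CP conserving decays. It also contains slepton and neutralino production. It does not contain directly produced charginos.

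\subsection{Little Higgs and universal extra dimensions}

In these models the quark partner $Q$ is a Dirac fermion. We consider a partner of mass $M$ decaying directly to a quark and an invisible particle of mass $m$. In the $Q$ rest frame the quark has energy and angular distribution
\begin{equation}\label{eq:decay}
E=\frac{M^2-m^2}{2M}\,,\qquad
\frac{1}{4\pi}\left(1-\kappa\,\vec P\cdot\hat p\right),
\end{equation}
where $\vec P$ is the polarization. The sign of the spin term is reversed for $\bar Q$. For the left-handed coupling to the heavy photon of the little Higgs model, the analyzing power has the same form as in $t\to bW$:
\begin{equation}
\kappa=\frac{M^2-2m^2}{M^2+2m^2}\,.
\end{equation}
Such a parent is not isotropic unless $\kappa=0$.

\section{Exact predictions}\label{sec:exact}

\subsection{Projection of a decay}

Let a parent have four-velocity $u$, and define $y$ by $\vec u\cdot\hat n=\sinh y$. With $n=(0,\hat n)$, the four-vector
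\begin{equation}\label{eq:e}
e=\frac{n+u\sinh y}{\cosh y}
\end{equation}
satisfies $e\cdot u=0$ and $e^2=-1$. It is therefore a direction in the parent's rest frame. Consider a daughter with rest frame energy $E^*$ and momentum $p^*$, and let $z$ be the cosine of its angle to $e$. Since $x=-n\cdot p$,
\begin{equation}\label{eq:proj}
x=E^*\sinh y+p^*z\cosh y\,.
\end{equation}
The other components of $u$, including the unknown boost along the beam, have dropped out.

For a massless daughter of rest frame energy $E$, $x$ is linear in $z$ and covers the interval
\begin{equation}\label{eq:interval}
-Ee^{-y}\le x\le Ee^{y}\,.
\end{equation}
This interval contains the origin for every $y$.

In the derivations below we first fix the production kinematics and the tag momentum. By factorization, the other parent then has a definite velocity and a definite spin density matrix, obtained by contracting the joint matrix with the decay matrix of the tag. We integrate over the fixed quantities, and sum over processes and tag assignments, at the end. All the weights in that sum are non-negative.

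\subsection{The SUSY inequality}

\result{1}{If both parents are isotropic, the density of pairs is a non-increasing function of $\rho$ for $\rho_-<\rho<1$. In particular
\begin{equation}\label{eq:ineq}
r\le\tfrac12\,.
\end{equation}
This holds for any production, recoil, spectrum and branching fractions, subject for cascades to (\ref{eq:hemi}). It is preserved by any cut on the upstream system or on the decay of the tag's parent.}

To prove this, orient $\hat n$ toward the probe. Whatever the density matrix of the probe's parent, $z$ is uniform at each rest frame energy $E$. By (\ref{eq:proj}), $x$ is uniform on (\ref{eq:interval}). Its density for $x>0$ is therefore constant up to $Ee^y$ and zero beyond, and so is non-increasing. This survives the integration over $E$, the rescaling by the fixed $|\xt|$, and the final sum. The cuts mentioned only change the non-negative weights and the density matrix. Since the two bins have equal width, (\ref{eq:ineq}) follows.

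\subsection{Spin from the degree of a polynomial}

\result{2}{Let both parents have mass $M$ and spin $j$, and let each have a two-body decay to a counted particle and an invisible particle of mass $m$. For any production and any threshold $t>\delta$, the density of pairs on
\begin{equation}\label{eq:window}
0<\rho<1-\delta/t
\end{equation}
is a polynomial in $\rho$ of degree at most $2j$. For scalars it is constant, and $r=1/2$ for bins inside this window.}

A parent with momentum $q$ along a given direction produces a projection in that direction of at most
\begin{equation}
\lambda(q)=Ee^y=\frac{E}{M}\left(q+\sqrt{q^2+M^2}\right).
\end{equation}
Note that $0<\lambda'(q)<2E/M\le1$. Let $q_1$ be the momentum of the tag's parent toward the tag side of the axis, and $q_2$ that of the probe's parent toward the probe side. Momentum conservation gives $|q_1-q_2|\le\delta$, so
\begin{equation}
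\lambda(q_2)\ge\lambda(q_1)-\delta\ge|\xt|-\delta\,.
\end{equation}
The observed tag therefore certifies that the whole window (\ref{eq:window}) lies inside the probe's allowed interval, although we do not know where that interval ends.

The angular distribution of the probe is bilinear in the rotation matrices of spin $j$, so it contains only spherical harmonics with $\ell\le2j$. Averaged over the azimuth around $e$, it is a polynomial in $z$ of degree at most $2j$. By (\ref{eq:proj}) it is a polynomial of the same degree in $\rho$ throughout the window. The window does not depend on the quantities that we fixed, so the final sum is again such a polynomial. This proves Result 2.

The result can be cast as a relation among counts. Divide any part of the window into $2j+2$ adjacent bins of equal width. Their expected contents $N_k$ form a polynomial in $k$ of degree at most $2j$, so
\begin{equation}\label{eq:diff}
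\sum_{k=0}^{2j+1}(-1)^k\binom{2j+1}{k}N_k=0\,.
\end{equation}
A failure of (\ref{eq:diff}) excludes all spins up to $j$ for this topology.

Mass splittings only shorten the window. At fixed $q$ we have $|\partial y/\partial\ln M|=|\tanh y|<1$. For $\delta=0$ the same proof then gives a polynomial on
\begin{equation}
0<\rho<\frac{E_{\min}}{E_{\max}}\,\frac{M_{\min}}{M_{\max}}\,,
\end{equation}
where the extremes are taken over the two parents.

\subsection{Are there other exact ratios?}

Flatness is the only linear relation of its kind that can be built from the two projections.

\result{3}{Let $T$ be a bounded function of the two projections, symmetric under their exchange and under $\hat n\to-\hat n$. Its mean vanishes for all the scalar models of Result 2 with $\delta=0$, for all masses and boosts, if and only if the following holds almost everywhere: $T$ vanishes for projections of the same sign, and for opposite signs its integral over $0<\rho<1$ vanishes at each $\xt$.}

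Use the variables $X=x_1$ and $X'=-x_2$, in which $T$ is symmetric. At fixed $E$ and $y$ they are independent and uniform on the same interval $[-\lambda_-,\lambda_+]$, with $\lambda_\pm=Ee^{\pm y}$. All positive values of $\lambda_\pm$ occur. The condition on $T$ is thus that its integral $F(\lambda_-,\lambda_+)$ over the corresponding square vanishes identically. Now
\begin{eqnarray}
&&F(\lambda_-,\lambda_+)-F(0,\lambda_+)-F(\lambda_-,0)\nn\\
&&\qquad=2\int_0^{\lambda_+}\!\!dX\int_{-\lambda_-}^0\!\!dX'\,T\,,\\
&&F(0,\lambda_+)=2\int_0^{\lambda_+}\!\!dX\int_0^X\!dX'\,T\,,
\end{eqnarray}
and similarly for $F(\lambda_-,0)$. Differentiating these expressions gives the two stated conditions. Conversely, those conditions make each expression vanish.

\subsection{Triggers and missing energy cuts}\label{sec:cuts}

Cuts involving the probe or $\met$ need care, since they can reshape the $\rho$ distribution. Two important cases can be handled exactly.

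{\bf Direct decays:} Every pair in our bins has
\begin{eqnarray}
&&p_T^{\rm tag}>t\,,\qquad p_T^{\rm probe}>\rho_-t\,,\nn\\
&&\met>(1-\rho_+)t-\delta\,,
\end{eqnarray}
because a transverse vector is at least as long as its projection. Trigger and selection thresholds below these values remove no pairs, and Results 1 and 2 are unchanged. For $t=2$ TeV and $\delta=0$ our bins allow jet and $\met$ thresholds of 200 GeV. At 14 TeV a massless particle with $p_T>100$ GeV has $\cosh\eta<70$, so coverage to $|\eta|=5$ also loses nothing.

{\bf Chains of two-body decays:} Suppose that each step emits a massless fermion, and that the superpartners alternate between scalars and Majorana fermions with CP conserving decays. Examples are $\tilde g\to q\tilde q\to q\bar q\tilde\chi^0_1$ and $\tilde q\to q\tilde\chi_2^0\to q\ell\tilde\ell\to q\ell\ell\tilde\chi_1^0$. Result 1 then survives any lower cut on the component of $\vec p_T^{\;\rm miss}$ toward the probe side. Such a cut implies the same cut on $\met$.

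To see this, note that after summing over charge conjugate channels each step is isotropic, whatever happened before it. The variables $z$ of the successive steps are thus independent and uniform. Let the probe be emitted in the step $Y\to{\rm probe}+Y'$. Fix the entire decay of the tag's parent and all the steps before this one, and orient $\hat n$ toward the probe. Then $x_{Y'}=x_Y-\xp$ decreases as $\xp$ grows.

At fixed $z$, the projection (\ref{eq:proj}) of any daughter is a non-decreasing function of $y$, since $E^*\ge p^*$. By induction along the chain, the projection of every later invisible particle is a non-decreasing function of $x_{Y'}$. The probability of passing the cut is therefore non-increasing in $\xp$. Multiplying the density of Result 1 by this probability leaves it non-increasing.

For other cascades, including three-body gluino decays, (\ref{eq:ineq}) applies to the counts before the $\met$ cut. The cut must then be treated as an inefficiency, as described below.

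\section{The look-alike analysis}\label{sec:test}

The analysis has three steps:

1. Choose the axis, the threshold and the bins before looking at the $\rho$ distribution.

2. Count the pairs in the two bins.

3. If the observed ratio is significantly above $1/2$, reject the isotropic class. If it is significantly below, reject equal-mass scalars with direct two-body decays.

\subsection{Statistical uncertainty}

For direct decays an event contains at most one pair. Given $N$ pairs in the two bins, the number $k$ in the upper bin is binomial with parameter $r$. Since binomial upper tails increase with $r$,
\begin{equation}\label{eq:p}
p=2^{-N}\sum_{i=k}^{N}\binom Ni
\end{equation}
is a valid $p$-value for the entire isotropic class, at any $N$. There is no parameter to scan or profile. For $N=100$ and $k=75$ we get $p=2.82\times10^{-7}$, just beyond 5$\sigma$. Any model with $r\ge3/4$ thus has a median significance of at least 5$\sigma$ with 100 pairs.

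For a general asymmetry $A>0$, apply Hoeffding's inequality \cite{Hoeffding} under each hypothesis. The test reaches a prescribed level $p$ with probability at least $1-p'$ when
\begin{equation}\label{eq:Nupper}
N\ge\frac{2}{A^2}\left(\sqrt{\ln(1/p)}+\sqrt{\ln(1/p')}\right)^2 .
\end{equation}

For cascades an event can contain several pairs, and we use a standard betting argument \cite{WSR}. Suppose there are at most $L$ pairs per event. Let $D$ be the number in the upper bin minus the number in the lower bin, and fix $0<\theta\le1/L$. By Result 1 the mean of $D$ is not positive. The product $W=\prod(1+\theta D)$ over independent events is therefore non-negative with mean at most one. By Markov's inequality, $1/W$ is a valid $p$-value.

\subsection{Systematic uncertainty}

The luminosity, the pdfs and factorizable higher order corrections to the production do not enter Results 1 and 2. An overall energy scale error cancels in $\rho$ and merely redefines $t$.

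Suppose, more generally, that each momentum is multiplied by an independent random factor $\zeta\in[\zeta_-,\zeta_+]$, with a distribution that does not depend on the momentum. A rescaled interval (\ref{eq:interval}) still contains the origin, so Result 1 holds, with $M_{\max}$ replaced by $\zeta_+M_{\max}$ in (\ref{eq:hemi}). For $\delta=0$ the measured tag is at most $\zeta_+\lambda$, and the probe density is polynomial up to $\zeta_-\lambda$. Result 2 then holds for $\rho<\zeta_-/\zeta_+$.

Other effects, such as isolation requirements and angular cuts against mismeasured jets, enter through two numbers. Let the signal efficiency in the lower bin be at least $\epsilon$. Let at most a fraction $f$ of the upper bin come from backgrounds, upstream jets or migration. Result 1 gives $(1-f)\Nhi\le\Nlo/\epsilon$ for the selected counts, that is
\begin{equation}\label{eq:sys}
r\le\frac{1}{1+\epsilon(1-f)}\,.
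\end{equation}
Losses from the upper bin and backgrounds in the lower bin only make the test conservative. For $\epsilon=0.9$ and $f=0.1$ the bound is $r\le0.553$. It then replaces $1/2$ as the binomial parameter in (\ref{eq:p}).

\section{Results for heavy quark partners}\label{sec:results}

\subsection{Violation of the SUSY inequality}

We now take as the data a spin 1/2 partner with the decay (\ref{eq:decay}). We work at leading order, with no recoil, and with only the cuts that the pairs pass automatically. We consider three production mechanisms:
\begin{itemize}
\item $q\bar q\to Q\bar Q$ through an $s$-channel gluon;
\item $gg\to Q\bar Q$ in QCD;
\item $qq'\to QQ'$ through a product of left-handed currents. This describes $W_H$ and $Z_H$ exchange in the little Higgs model when those bosons are much heavier than $Q$.
\end{itemize}

The reason for a rising distribution is simple. A hard tag is more likely to come from the helicity state that emits its quark forward. At large boost the two helicities are correlated so that the other parent tends to do the same. In the third mechanism both parents are in addition polarized.

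\result{4}{Let $t>E$, suppose that the bins are not empty, and set $\tau=(t^2-E^2)/(t^2+E^2)$. For all pdfs and collider energies, the three mechanisms give
\begin{eqnarray}
A_{q\bar q}&\ge&\frac{\kappa^2d}{6}(1+\tau)(2\tau^2-1)\,,\label{eq:Aqq}\\
A_{gg}&\ge&\frac{\kappa^2d}{6}(1+\tau)\,\frac{2\tau^4-1}{1+2\tau^2-2\tau^4}\,,\label{eq:Agg}\\
A_{qq'}&\ge&d\,\frac{\kappa\tau(1+\tau)}{3+\kappa\tau(1-2\tau)}\,,\label{eq:ALL}
\end{eqnarray}
provided respectively that $\tau^2\ge1/2$, $\tau^4\ge1/2$ and $\kappa\ge0$. A mixture obeys the smallest of the bounds for its components.}

The proof is in the Appendix. For $\kappa>0$ the three bounds are strictly positive once $t/E$ exceeds $2.42$, $3.41$ and $1$ respectively. Table \ref{tab:r} lists some values. In the left-handed case with $\kappa=1$ and $t=6E$ we have $r>3/4$. Then 100 pairs give a median exclusion of at least 5$\sigma$, before the corrections in (\ref{eq:sys}).

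\begin{table}[t]
\caption{\label{tab:r}Lower bounds on $r$ from Result 4, rounded down, for $\kappa=1$ and $d=0.6$. A dash means that the bound does not apply. Isotropic parents have $r\le0.5$.}
\setlength{\tabcolsep}{2.2mm}
\begin{tabular}{cccc}
\hline
$t/E$ & $gg\to Q\bar Q$ & $q\bar q\to Q\bar Q$ & $qq'\to QQ'$\\ \hline
2 & -- & -- & 0.600\\
3 & -- & 0.525 & 0.671\\
4 & 0.514 & 0.552 & 0.714\\
6 & 0.549 & 0.576 & 0.756\\
10 & 0.577 & 0.591 & 0.782\\ \hline
\end{tabular}
\end{table}

The QCD bounds are conservative, since they allow parents arbitrarily far above the tag threshold. As an illustration, take the limit $t\gg E$ with the endpoint $\lambda=Ee^y$ distributed as $\lambda^{-\nu-1}d\lambda$. The exact formula (\ref{eq:Aexact}) then gives
\begin{equation}\label{eq:power}
A=\frac{\kappa^2d\,(\nu+2)^2}{(\nu+3)(\nu+4)-\nu\kappa^2}\,.
\end{equation}
For $\nu=5$ and $\kappa=1$ this is $r\simeq0.72$.

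The flatness of Result 2 can also fail with soft tags. At the gluon fusion threshold, for $t\ll E$, the same formula gives
\begin{equation}
A=-\frac{\kappa^2d}{4-\kappa^2}\,,
\end{equation}
or $r=0.4$ for $\kappa=1$. A deviation of this sign excludes equal-mass scalars with direct two-body decays, but does not contradict (\ref{eq:ineq}).

\subsection{Which look-alikes survive?}

For QCD production we can now say exactly when a scalar look-alike exists, if the rival model is free to choose its production.

\result{5}{Consider leading order QCD production of partners with the decay (\ref{eq:decay}), at an energy where pairs with $t=3.41E$ occur. Some model with isotropic parents and direct decays reproduces the distribution of the visible momenta if and only if $\kappa=0$. For $\kappa\ne0$, any test that has level $p$ on this class and power at least $1/2$ needs
\begin{equation}\label{eq:Nlower}
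N\ge\frac{3}{\kappa^4}\ln\frac{1}{4p}
\end{equation}
events, even if it is given the invisible momenta.}

For $\kappa\ne0$, Results 1 and 4 contradict each other for any proposed look-alike. For the remaining claims, define a scalar twin with the same masses and the same distribution of parent momenta. The twin belongs to the class, although it need not come from a SUSY Lagrangian. The ratio of the fermion density to the twin density is
\begin{equation}
\Lambda=1-\kappa^2\,\hat p_1\cdot C\cdot\hat p_2\,,
\end{equation}
where $C$ is the spin correlation matrix and $\hat p_i$ are the rest frame quark directions. For $\kappa=0$ the two models coincide.

In general the purity of the spin state is at most one, which gives $\sum C_{ik}^2\le3$. Averaging in the twin model,
\begin{equation}
\langle\Lambda^2\rangle=1+\frac{\kappa^4}{9}\Big\langle\sum C_{ik}^2\Big\rangle\le1+\frac{\kappa^4}{3}\,.
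\end{equation}
By the Cauchy--Schwarz inequality, the square of the power of a test on $N$ events is at most $p\,\langle\Lambda^2\rangle^N$. Hence $1/4\le p\exp(N\kappa^4/3)$, which is (\ref{eq:Nlower}).

Equations (\ref{eq:Nupper}) and (\ref{eq:Agg}) show that a constant times $\kappa^{-4}\ln(1/p)$ pairs suffice. At fixed masses and threshold, our ratio therefore has the best possible scaling in the analyzing power and the significance. The constant, which includes the fraction of events that give a pair, can be large.

\section{Discussion and outlook}\label{sec:outlook}

We have found a ratio of inclusive counts that is bounded by $1/2$ for squarks and gluinos, and exceeds $1/2$ for hard tags from heavy quark partners. For the shortest decay chain the same distribution bounds the parent spin from below, with no knowledge of masses or production. We close with the present standing of the method.

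\subsection*{Realism}

Results 1 and 2 rely on factorized decays to massless partons. We have not computed the effects of color reconnection, jet clustering or Standard Model backgrounds. These can be sizable, and $\epsilon$ and $f$ in (\ref{eq:sys}) must come from a detector study. Result 4 concerns the three stated mechanisms with direct decays. It is not a prediction for the full benchmark LH2 of \cite{HLPS}, which has cascades and further electroweak amplitudes.

\subsection*{Robustness}

For direct decays, the hypothesis under test needs no signal simulation and no mass assumption. For cascades we need an upper bound on the parent masses and, outside the chains of section \ref{sec:cuts}, a lower bound on the efficiency of the $\met$ cut. The inequality is one-sided, so $r\le1/2$ is not evidence for SUSY.

\subsection*{Sensitivity}

Our sample sizes count pairs in the two bins, and we have not converted them to luminosities. For a light invisible particle $t=6E$ is about $3M$, far into the tail of the spectrum. Pairwise comparisons use the bulk of the events and the total rate, and should remain the faster way to reject a given model. The ratio $r$ addresses the question that remains afterwards, namely whether any other squark or gluino model could have fitted the data.

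\appendix

\section{The ratio for heavy quark partners}

Throughout the Appendix we fix the production kinematics and the axis, and orient $\hat n$ toward the tag. With no recoil, both parents have the same $y$ when each is referred to its own side of the axis. Here $\tau=\tanh y$. A pair requires $Ee^y>t$, so this $\tau$ exceeds the value used in Result 4.

The overall asymmetry is an average of the asymmetries at fixed kinematics, weighted by the number of pairs. The right-hand sides of (\ref{eq:Aqq})--(\ref{eq:ALL}) are non-decreasing in $\tau$ on their stated ranges. It is therefore enough to prove them at fixed kinematics.

Write $|\xt|=wEe^y$, so that $w_0<w<1$ with $w_0=te^{-y}/E$. By (\ref{eq:proj}), the cosines of the tag and the probe are $z_1=z(w)$ and $z_2=z(\rho w)$, where
\begin{equation}
z(w)=(1+\tau)w-\tau\,.
\end{equation}
The measure is $dz_1dz_2=(1+\tau)^2w\,dw\,d\rho$.

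\subsection{$q\bar q\to Q\bar Q$ and $gg\to Q\bar Q$}

The leading order spin density matrices are those of top pair production \cite{BB,Afik}. Let $\beta$ and $\Theta$ be the velocity and production angle in the center of mass frame, and set
\begin{equation}
a=1-\beta^2\,,\qquad b=\beta^2\sin^2\Theta\,.
\end{equation}
The helicity basis consists of the $Q$ direction $\hat k$, the vector $\hat r=(\hat z-\cos\Theta\,\hat k)/\sin\Theta$ with $\hat z$ the beam direction, and the normal $\hat y$. The polarizations vanish, and $C=\tilde C/\tilde A$. Up to a common factor in each channel,
\begin{eqnarray}
\tilde A^{q\bar q}&=&2-b\,,\nn\\
\tilde C^{q\bar q}&=&2\,\vec v\vec v+b\,(\mathbf 1-2\,\hat y\hat y)\,,\nn\\
\tilde A^{gg}&=&a(2-a)+b(2-b)\,,\nn\\
\tilde C^{gg}&=&b\,\tilde C^{q\bar q}-a^2\,\mathbf 1-2a(1-a)\,\hat k\hat k\,,
\end{eqnarray}
with $\vec v=\cos\Theta\,\hat k+\sqrt a\sin\Theta\,\hat r$.

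Let $\phi$ be the azimuth of $\hat n$ relative to the tag's parent. A boost along the beam does not change $n$. In both rest frames the vector (\ref{eq:e}) built from $n$ then has components
\begin{equation}
(e_k,e_r,e_y)=\frac{\left(a^{-1/2}\sin\Theta\cos\phi,\,-\cos\Theta\cos\phi,\,\sin\phi\right)}{\cosh y}\,,
\end{equation}
and $\tau=\beta e_k$. We have taken the tag to come from $Q$; the other assignment is identical by symmetry. Using $\beta^2\cos^2\Theta=1-a-b$, we find
\begin{equation}
(\vec v\cdot e)^2=(1-a-b)\tau^2\,,\quad b(1-e_y^2)=(a+b)\tau^2 .
\end{equation}
Therefore
\begin{eqnarray}
e\cdot\tilde C^{q\bar q}\cdot e&=&2\tau^2-b\,,\nn\\
e\cdot\tilde C^{gg}\cdot e&=&2(b-a)\tau^2-a^2-b^2\,.
\end{eqnarray}
Both channels take the form
\begin{equation}\label{eq:C}
C_e\equiv e\cdot C\cdot e=1-\frac{2(1-\xi\tau^2)}{2-h}\,.
\end{equation}
For $q\bar q$ we have $\xi=1$ and $h=b$, while for $gg$
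\begin{equation}
\xi=\frac{b-a}{b+a}\,,\qquad h=\frac{a^2+b^2}{a+b}\,.
\end{equation}
As a check on the spin sums, the squark and heavy quark cross sections in the Appendix of \cite{HLPS} are in the ratio $h:(2-h)$ in both channels.

Since $a+b\le1$, both channels have $h\le(1+\xi^2)/2$, so
\begin{equation}\label{eq:Cb}
C_e\ge1-\frac{4(1-\xi\tau^2)}{3-\xi^2}\,.
\end{equation}
For $q\bar q$ this gives
\begin{equation}\label{eq:Cq}
C_e\ge2\tau^2-1\,.
\end{equation}
For $gg$, the relation $\sinh^2y=(b/a)\cos^2\phi$ implies $2\tau^2-1\le\xi\le1$. The fraction in (\ref{eq:Cb}) is a non-negative linear function of $\xi$ divided by a positive concave one, so its maximum on this interval is at an endpoint. Its endpoint values are $2(1-\tau^2)$ and the larger number $2(1-\tau^2)(1+2\tau^2)/(1+2\tau^2-2\tau^4)$. Thus
\begin{equation}\label{eq:Cg}
C_e\ge\frac{2\tau^4-1}{1+2\tau^2-2\tau^4}\,.
\end{equation}

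\subsection{From spin correlations to counts}

The decay distribution is proportional to $1-\kappa^2\hat p_1\cdot C\cdot\hat p_2$. Averaging over the two azimuths replaces $\hat p_1$ by $z_1e$ and $\hat p_2$ by $-z_2e$. The density of pairs is then proportional to
\begin{equation}
w\left[1+Kz(w)z(\rho w)\right]dw\,d\rho\,,\qquad K=\kappa^2C_e\,.
\end{equation}
This is linear in $\rho$, so each bin content is the width times the value at the center. We obtain, for any $t$,
\begin{equation}\label{eq:Aexact}
A=\frac{Kd\,(1+\tau)\,\langle wz(w)\rangle}{2\left[1+K\langle z(w)z(w/2)\rangle\right]}\,,
\end{equation}
where the average has weight $w$ on $[w_0,1]$. For $w_0=0$,
\begin{equation}\label{eq:w0}
\langle wz(w)\rangle=\frac{3-\tau}{6}\,,\quad
\langle z(w)z(w/2)\rangle=\frac{(1-\tau)^2}{4}\,.
\end{equation}

We need bounds valid for every $w_0$. The function $wz(w)-(3-\tau)/6$ is a convex quadratic, negative at $w=0$, whose weighted integral over $[0,1]$ vanishes. It changes sign once, from negative to positive, so its weighted integral over $[w_0,1]$ is non-negative.

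Next, since $z(w/2)=(z-\tau)/2$ with $z=z(w)$,
\begin{equation}
z(w)z(w/2)-\frac{1-\tau}{2}=\frac12(z-1)(z+1-\tau)\,.
\end{equation}
On $[0,1]$ this changes sign at most once, from positive to negative. By (\ref{eq:w0}) its weighted integral over $[0,1]$ is not positive, and hence neither is its weighted integral over $[w_0,1]$. We have shown that
\begin{equation}
\langle wz(w)\rangle\ge\frac{3-\tau}{6}\,,\quad
\langle z(w)z(w/2)\rangle\le\frac{1-\tau}{2}\,.
\end{equation}
For $0\le K\le1$ the denominator of (\ref{eq:Aexact}) is thus at most $3-\tau$, and
\begin{equation}
A\ge\frac{Kd\,(1+\tau)}{6}\,.
\end{equation}
Inserting (\ref{eq:Cq}) and (\ref{eq:Cg}) proves (\ref{eq:Aqq}) and (\ref{eq:Agg}).

For (\ref{eq:power}), take $\tau\to1$, so that $K\to\kappa^2$. Integrating over $\lambda>t/w$ changes the weight to $w^{\nu+1}$ on $[0,1]$. The two averages in (\ref{eq:Aexact}) become $(\nu+2)^2$ and $-\nu$, each divided by $(\nu+3)(\nu+4)$.

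\subsection{$qq'\to QQ'$}

Let the amplitude be $(\bar Q\gamma^\mu P_Lq)(\bar Q'\gamma_\mu P_Lq')$ times any function of the invariants. A crossed diagram has the same form after a Fierz rearrangement. As in muon decay, the squared amplitude depends on the spin four-vectors $s_i$ of the partners only through
\begin{equation}
(u_1-s_1)\cdot(u_2-s_2)\,.
\end{equation}
Including the decay (\ref{eq:decay}) replaces $s_i$ by $-\kappa$ times the quark direction in the rest frame. After the azimuthal averages this is $s_i\to-\kappa z_ie_i$, where $e_1$ is built from $n$ and $e_2$ from $-n$.

Write
\begin{eqnarray}
u_{1,2}&=&\pm n\sinh y+V_{1,2}\cosh y\,,\nn\\
e_{1,2}&=&\pm n\cosh y+V_{1,2}\sinh y\,,
\end{eqnarray}
with $V_i$ future-pointing unit vectors orthogonal to $n$. The decay distribution is proportional to
\begin{eqnarray}
&&(\tau+\kappa z_1)(\tau+\kappa z_2)\nn\\
&&\quad+\,(V_1\cdot V_2)(1+\kappa\tau z_1)(1+\kappa\tau z_2)\,.
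\end{eqnarray}
Since $V_1\cdot V_2\ge1$, this is a positive combination of two terms $(1+\alpha z_1)(1+\alpha z_2)$, with $\alpha=\kappa/\tau$ and $\alpha=\kappa\tau$. Both have $\alpha\ge\kappa\tau$ and $\alpha\tau\le1$. Each factor is non-negative on our pairs, because $z_i\ge-\tau$ there.

For one such term, let $\mu$ be the mean of $w$ with weight $w[1+\alpha z(w)]$ on $[w_0,1]$. Relative to the weight $w$ on $[0,1]$ this is a non-decreasing reweighting, so $\mu\ge2/3$. A bin centered at $\rho$ has content proportional to $1-\alpha\tau+\alpha(1+\tau)\mu\rho$, which gives
\begin{equation}
A=d\,\frac{\alpha(1+\tau)\mu}{2(1-\alpha\tau)+\alpha(1+\tau)\mu}\,.
\end{equation}
This is non-decreasing in $\alpha$, $\mu$ and $\tau$. Setting $\alpha=\kappa\tau$ and $\mu=2/3$ gives a lower bound for both terms, and proves (\ref{eq:ALL}).

\end{document}
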